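\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\cL}{\mathcal L}
\newcommand{\cH}{\mathcal H}
\newcommand{\cF}{\mathcal F}
\newcommand{\dd}{\,{\rm d}}

\title[Uniqueness in the fractional Sobolev limiting case]{Uniqueness for nonlocal planar Schr\"odinger-Poisson systems in the fractional Sobolev limiting case}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{35A02, 35R11, 35J92, 35Q55, 35B06}
\keywords{Schr\"odinger-Poisson system, logarithmic Choquard equation, fractional $p$-Laplacian, uniqueness of positive solutions, Gagliardo-Nirenberg inequality, height function}

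\begin{document}

\begin{abstract}
We classify the positive solutions of the planar Schr\"odinger-Poisson system driven by the $s$-fractional $p$-Laplacian, with $p=\frac2s$ and $p$-homogeneous coupling, for $\frac23\le s<1$. They are the translates and dilates of a single radial pair, and the associated logarithmic Choquard equation has exactly one positive solution up to translations. In the same range we prove uniqueness of the positive solution of $(-\Delta)^s_pu+u^{p-1}=u^{q-1}$ for $p<q\le2p$, and we classify the optimizers of the corresponding Gagliardo-Nirenberg inequality. The main tool is a new convexity property of the Gagliardo energy in the degenerate case $p>2$.
\end{abstract}

\maketitle

\section{Introduction}

\noindent This paper is concerned with the classification of the positive solutions of the system
\begin{equation*}\tag{SP$_s$}\label{SP}
\begin{cases}(-\Delta)^s_pu+u^{p-1}=\phi\,u^{p-1}\\ -\Delta\phi=u^p\end{cases}\qquad\text{in }\R^2,
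\end{equation*}
where $s\in(0,1)$ and, throughout, $p=\frac2s>2$. This is the exponent at which the Sobolev embedding of $W^{s,p}(\R^2)$ reaches its limiting case. Inverting the Laplacian with the kernel $I_2(x):=\frac1{2\pi}\ln\frac1{|x|}$ leads to the Choquard equation
\begin{equation*}\tag{Ch$_s$}\label{Ch}
(-\Delta)^s_pu+u^{p-1}=(I_2*u^p)\,u^{p-1}\qquad\text{in }\R^2 .
\end{equation*}
Our method applies as well to the Schr\"odinger equation
\begin{equation*}\tag{S$_s$}\label{S}
(-\Delta)^s_pu+u^{p-1}=u^{q-1}\qquad\text{in }\R^2,\qquad q>p .
\end{equation*}

In the local case $s=1$ the positive solutions of these problems are completely understood. Uniqueness for the Choquard equation goes back to Lieb \cite{Lieb} in dimension three. In the plane it follows from the work of Choquard, Stubbe and Vuffray \cite{CSV} and of Cingolani and Weth \cite{CW}; see \cite{FLZ} for recent results on general Riesz kernels. For the Schr\"odinger equation we refer to Kwong \cite{Kwong}, and to Serrin and Tang \cite{ST} for the $p$-Laplacian. The classical proofs use ordinary differential equations. For the linear operator $(-\Delta)^s$, uniqueness of ground states was proved by Frank and Lenzmann \cite{FL} and by Frank, Lenzmann and Silvestre \cite{FLS}, by means of the extension problem and of oscillation theory. These tools are not available for $(-\Delta)^s_p$ when $p\neq2$.

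In the fractional limiting case the literature deals mostly with existence, see for instance \cite{BM}. Cassani, Liu and Romani \cite{CLR} introduced \eqref{SP} with general couplings $\phi f(u)$ and $F(u)$, where $F'=f$, and found a positive solution for a class of $f$ with exponential growth. They showed that positive solutions of the Choquard equation solve the system, and they left the converse open, as it had been in \cite{BCT} for $s=1$. They also proved radial symmetry for solutions of class $C^{1,1}_{\rm loc}$. The coupling in \eqref{SP} is, up to a normalization, $f(t)=t^{p-1}$. It is the counterpart of the classical model $f(t)=t$, and lies on the border of the condition $f(t)=o(t^{p-1})$ imposed at the origin in \cite{CLR}.

Here we determine all positive weak solutions of \eqref{SP} and \eqref{Ch} for $s\ge\frac23$, and those of \eqref{S} when in addition $q\le2p$. We know of no earlier uniqueness theorem for any of these problems, or more generally for a superlinear equation in the whole space driven by $(-\Delta)^s_p$ with $p>2$.

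\medskip
Let us fix the setting. Put $J(t):=|t|^{p-2}t$,
$$
\cL(u,\varphi):=\int_{\R^2}\int_{\R^2}\frac{J(u(x)-u(y))\,(\varphi(x)-\varphi(y))}{|x-y|^4}\dd x\dd y,\qquad [u]^p:=\cL(u,u),
$$
and $W:=W^{s,p}(\R^2)=\{u\in L^p(\R^2):[u]<\infty\}$. The equation $(-\Delta)^s_pu=g$ means that $\cL(u,\varphi)=\int g\varphi$ for all $\varphi\in C_0^\infty(\R^2)$.

\begin{definition}
Let $0\le u\in W$, $u\not\equiv0$. The pair $(u,\phi)$ is a positive solution of \eqref{SP} if $\int|\phi|(1+|x|^4)^{-1}\dd x<\infty$, $-\Delta\phi=u^p$ in the sense of distributions, and the first equation holds. The function $u$ is a positive solution of \eqref{Ch} if $\int\ln(1+|x|)u^p\dd x<\infty$ and the equation holds. It is a positive solution of \eqref{S} if the equation holds.
\end{definition}

The class of potentials $\phi$ is that of \cite{CLR}. Since $u^p\in L^2(\R^2)$, $\phi$ is continuous. If $u$ solves \eqref{Ch}, then $(u,I_2*u^p)$ solves \eqref{SP}. The system is invariant under translations and under the dilations
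\begin{equation}\label{dil}
u_R(x):=R^{2s}u(Rx),\qquad \phi_R(x):=1+R^2\big(\phi(Rx)-1\big),\qquad R>0,
\end{equation}
which multiply the \emph{mass} $\|u\|_p^p$ by $R^2$.

\medskip
\noindent\textbf{Main results.} The first theorem shows that the system and the Choquard equation differ exactly by these dilations.

\begin{theorem}[\eqref{SP} $\Longrightarrow$ \eqref{Ch}, up to a dilation]\label{T:equiv}
Let $s\in(0,1)$ and let $(u,\phi)$ be a positive solution of \eqref{SP}. Then $u$ is uniformly H\"older continuous, $u^p\le C(1+|x|)^{-2-\varepsilon}$ for some $C,\varepsilon>0$, and $\phi=I_2*u^p+b$ for some $b\in\R$. There is exactly one $R>0$ for which $u_R$ solves \eqref{Ch}.
\end{theorem}

Next we obtain symmetry without any regularity assumption.

\begin{theorem}[Symmetry]\label{T:sym}
Let $s\in(\frac12,1)$. Every positive solution $u$ of \eqref{SP}, \eqref{Ch} or \eqref{S} is radially symmetric and nonincreasing about some point.
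\end{theorem}

The following two theorems are the core of the paper. On $X_M:=\{u\in W:\|u\|_p^p=M,\ \int\ln(1+|x|)|u|^p<\infty\}$ consider the energy
$$
\cF(u):=[u]^p+\frac1{4\pi}\int_{\R^2}\int_{\R^2}\ln|x-y|\,|u(x)|^p|u(y)|^p\dd x\dd y .
$$

\begin{theorem}[Classification for \eqref{SP} and \eqref{Ch}]\label{T:SP}
Let $s\in[\frac23,1)$. Up to translations:
\begin{itemize}
\item[i)] \eqref{Ch} has exactly one positive solution;
\item[ii)] for every $M>0$, \eqref{SP} has exactly one positive solution $(u,\phi)$ of mass $M$. It is a dilate \eqref{dil} of the solution in {\rm i)}, it satisfies $[u]^p=\frac{M^2}{8\pi}$, and $\pm u$ are the only minimizers of $\cF$ on $X_M$.
\end{itemize}
\end{theorem}

\begin{theorem}[Classification for \eqref{S}]\label{T:S}
Let $s\in[\frac23,1)$ and $p<q\le2p$. Then \eqref{S} has exactly one positive solution $u$ up to translations. The optimizers of the Gagliardo-Nirenberg inequality
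\begin{equation}\label{GN}
\|v\|_q^q\le C_{s,q}\,[v]^{q-p}\|v\|_p^p,\qquad v\in W,
\end{equation}
are exactly the functions $c\,u(R(\cdot-x_0))$ with $c\neq0$, $R>0$ and $x_0\in\R^2$.
\end{theorem}

The endpoint $q=2p$ is the mass-critical exponent. We do not know whether uniqueness holds for $s<\frac23$ or for $q>2p$, see Remark \ref{R:limit}, and we make no claim about exponential nonlinearities.

Both theorems rest on a hidden convexity. Let $u\ge0$ be radial and nonincreasing with mass $M$. The \emph{height function} $H:[0,M)\to[0,\infty)$ of the density $u^p$ is defined by
$$
\int_{\R^2}\min\{u^p,H(m)\}\dd x=m .
$$
It determines $u$, and the height functions of mass $M$ form a convex cone $\cH_M$ (see Section \ref{S:conv}). Set $E(H):=[u]^p\in(0,+\infty]$.

\begin{theorem}[Convexity]\label{T:conv}
Let $s\in[\frac23,1)$. Then $E$ is convex and homogeneous of degree one on $\cH_M$. If $E(H_0)$ and $E(H_1)$ are finite and $H_1/H_0$ is not constant, then $E(H_0+H_1)<E(H_0)+E(H_1)$.
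\end{theorem}

The linear interpolation of height functions is due to Delgadino, Yan and Yao \cite{DYY}, who proved that attractive interaction energies are convex along it and deduced uniqueness for aggregation-diffusion equations. Delgadino and Vaughan \cite{DV} proved convexity of the quadratic $H^s$ energy of the density. Very recently Jiang, Zeng and Zhou \cite{JZZ} used height interpolations to prove uniqueness for equations driven by $(-\Delta)^s$ on the line. In Theorem \ref{T:conv} the energy is not quadratic, and it is evaluated at the $p$-th root of the density. For $p>2$ the integrand that represents $E$ is not convex. We recover convexity after integration, from the monotonicity of $H'$ and from a Hardy-type inequality.

\medskip
\noindent\textbf{Overview.} Section \ref{S:prel} collects preliminaries. Theorems \ref{T:equiv}, \ref{T:sym} and \ref{T:conv} are proved in Sections \ref{S:equiv}, \ref{S:sym} and \ref{S:conv} respectively. In Section \ref{S:uniq} we combine Theorem \ref{T:conv} with Picone's inequality and prove Theorems \ref{T:SP} and \ref{T:S}. The equations are never linearized.

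\medskip
\noindent\textbf{Notation.} We write $\rho:=u^p$, $p':=\frac p{p-1}$, $t^\pm:=\max\{\pm t,0\}$, and $\|\cdot\|_r$ for the norm of $L^r(\R^2)$. The disc of radius $r$ centered at the origin is $B_r$. Positive constants $c,C$ may vary between occurrences.

\section{Preliminaries}\label{S:prel}

\noindent We use the following known facts.
\begin{itemize}
\item[(P1)] $W\hookrightarrow L^r(\R^2)$ for $p\le r<\infty$, and the embedding is compact on radial functions if $r>p$ \cite{Lions}. Since $[u(R\,\cdot)]=[u]$, inequality \eqref{GN} follows for all $q>p$.
\item[(P2)] The symmetric decreasing rearrangement satisfies $[u^*]\le[u]$ \cite[Theorem 9.2]{AL}. Moreover $[|u|]<[u]$ if $u$ changes sign.
\item[(P3)] If $u\in W\cap L^\infty(\R^2)$ and $(-\Delta)^s_pu\in L^\infty(\R^2)$, then $u$ is uniformly H\"older continuous \cite[Corollary 5.5]{IMS}. In particular $u$ vanishes at infinity.
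\item[(P4)] $J(a)-J(b)\ge2^{2-p}(a-b)^{p-1}$ for $a\ge b$. For $a,b>0$ and $c,d\ge0$ one has the discrete Picone inequality $J(a-b)(c^pa^{1-p}-d^pb^{1-p})\le|c-d|^p$ \cite{BF}.
\end{itemize}

\begin{lemma}\label{L:bdd}
Let $0\le u\in W$ and $g\in L^{p'}(\R^2)$ satisfy $\cL(u,\varphi)\le\int g\varphi$ for all $0\le\varphi\in C_0^\infty(\R^2)$. Then $u\in L^\infty(\R^2)$.
\end{lemma}
\begin{proof}
For $l\ge1$ let $v:=(u-l)^+$ and $\Omega_l:=\{u>l\}$, and put $t:=2p^2$. By density $v$ is an admissible test function, so that
$$
c\|v\|_t^p\le[v]^p+\|v\|_p^p\le\int(|g|+u^{p-1})v\le C\|v\|_t|\Omega_l|^{\frac1p-\frac1t}.
$$
Hence $(l'-l)^t|\Omega_{l'}|\le C|\Omega_l|^{\frac{2p-1}{p-1}}$ for $l'>l$. The last exponent exceeds $1$, and Stampacchia's lemma gives $|\Omega_l|=0$ for large $l$.
\end{proof}

By Lemma \ref{L:bdd} and (P3), positive solutions of \eqref{S} are bounded, uniformly continuous and vanish at infinity. All our equations have the form
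\begin{equation}\label{lin}
(-\Delta)^s_pu=U\,u^{p-1},
\end{equation}
with $U=\phi-1$ for \eqref{SP} and $U=u^{q-p}-1$ for \eqref{S}.

\begin{lemma}\label{L:picone}
Let $U\in L^\infty_{\rm loc}(\R^2)$ and let $0\le u\in W$, $u\not\equiv0$, solve \eqref{lin}. Then $u>0$ a.e.\ and
\begin{equation}\label{picone}
\int_{\R^2}U|v|^p\dd x\le[v]^p
\end{equation}
for all bounded $v\in W$ with compact support. If $U$ is bounded above, then \eqref{picone} holds for all $v\in W$, and \eqref{lin} can be tested with every $0\le\varphi\in W$. In particular $[u]^p=\int Uu^p$.
\end{lemma}
\begin{proof}
By density, compactly supported elements of $W$ are admissible test functions. Take $\varphi:=|v|^p(u+\varepsilon)^{1-p}$. By (P4) the function
$$
|v(x)-v(y)|^p-J(u(x)-u(y))(\varphi(x)-\varphi(y))
$$
is nonnegative. Its integral against $|x-y|^{-4}$ equals $[v]^p-\int U|v|^p\big(\frac u{u+\varepsilon}\big)^{p-1}$, which stays bounded as $\varepsilon\to0$. The function tends to $+\infty$ where $u(x)=0<u(y)$ and $v(x)\ne0$. Fatou's lemma therefore gives $u>0$ a.e., and then \eqref{picone} follows.

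For the last assertions let $\chi$ be a radial nonincreasing cut-off function. For $0\le\varphi\in W$ the functions $\min\{\varphi,j\}\chi(\cdot/j)$ increase to $\varphi$ and converge to it in $W$. Apply monotone convergence to the terms containing $U^+$ and $U^-$.
\end{proof}

\section{From the system to the Choquard equation: proof of Theorem \ref{T:equiv}}\label{S:equiv}

\noindent Let $(u,\phi)$ be a positive solution of \eqref{SP} of mass $M$.

\begin{lemma}\label{L:phi}
The function $\phi$ tends to $-\infty$ at infinity, and for some $b_0\in\R$ one has $\phi=v+b_0$, where
$$
v(x):=\frac1{2\pi}\int_{\R^2}\ln\frac{1+|y|}{|x-y|}\,\rho(y)\dd y .
$$
\end{lemma}
\begin{proof}
We have
\begin{equation}\label{logb}
-\ln(1+|x|)\le\ln\frac{1+|y|}{|x-y|}\le\ln(1+|x|)+\ln\Big(1+\frac1{|x-y|}\Big).
\end{equation}
Since $\rho\in L^1\cap L^2$, it follows that $|v|\le C\ln(2+|x|)$ and $-\Delta v=\rho$. The harmonic function $\phi-v$ satisfies $\int_{B_r}|\phi-v|=o(r^4)$, so its second derivatives vanish by interior estimates. Thus $\phi=v+a\cdot x+b_0$. If $a\ne0$, then $\phi$ tends to $+\infty$ uniformly on the unit discs centered at $ta$, as $t\to+\infty$. This contradicts \eqref{picone} for the translates of a fixed test function. Hence $a=0$.

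Finally, fix $r$ with $\int_{B_r}\rho\ge\frac34M$. For $|y|\le r$ the logarithm defining $v$ is $-\ln|x|+O(1)$ as $|x|\to\infty$, and for $|y|>r$ we use \eqref{logb}. This gives $2\pi v\le-\frac M2\ln|x|+C$ for large $|x|$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:equiv}]
By Lemma \ref{L:phi}, $U=\phi-1$ is bounded above, so $u$ is bounded by Lemma \ref{L:bdd}. Fix $\gamma\in(\frac2p,\frac2{p-1})$ and let $w:=(1+|x|^2)^{-\gamma/2}\in W$. We have
$$
\big|J(w(x)-w(x+z))+J(w(x)-w(x-z))\big|\le Cw(x)^{p-1}\begin{cases}|z|^p&\text{if }|z|\le1,\\ |z|^{\gamma(p-1)}&\text{if }|z|>1.\end{cases}
$$
The first bound follows from $|\nabla w|+|D^2w|\le Cw$, and the second from $w(x+z)\le C|z|^\gamma w(x)$. The right-hand side is integrable against $|z|^{-4}\dd z$, hence $|(-\Delta)^s_pw|\le C_0w^{p-1}$.

Choose $r$ such that $U\le-C_0-1$ outside $B_r$, and $\Lambda$ such that $u\le\Lambda w$ in $B_r$. Testing with $\varphi:=(u-\Lambda w)^+$ gives
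$$
0\le\cL(u,\varphi)-\cL(\Lambda w,\varphi)\le\int\big(C_0(\Lambda w)^{p-1}-(C_0+1)u^{p-1}\big)\varphi\le-\int u^{p-1}\varphi .
$$
So $u\le\Lambda w$, which is the stated decay because $\gamma p>2$. Consequently $\int\ln(1+|y|)\rho<\infty$ and $\phi=I_2*\rho+b$. Moreover $Uu^{p-1}$ is bounded, and (P3) applies.

A change of variables shows that
$$
\phi_R=I_2*u_R^p+R^2\Big(R^{-2}+b-1-\frac M{2\pi}\ln R\Big).
$$
Since $u_R>0$ a.e., $u_R$ solves \eqref{Ch} if and only if the last bracket vanishes. The bracket decreases strictly from $+\infty$ to $-\infty$ as $R$ runs through $(0,\infty)$.
\end{proof}

\section{Symmetry of positive solutions: proof of Theorem \ref{T:sym}}\label{S:sym}

\noindent Moving planes for $(-\Delta)^s_p$ were developed in pointwise form by Chen and Li \cite{CL}. We work with antisymmetric test functions, as is done in \cite{JW} for linear operators. For related results on weak solutions see \cite{BRS,XY,YZ}. In this section $2<p<4$.

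Let $u$ solve \eqref{SP} or \eqref{S}. For $\lambda\in\R$ set $\Sigma:=\{x_1>\lambda\}$, $\delta(x):=x_1-\lambda$ and $x^\lambda:=(2\lambda-x_1,x_2)$. For a function $g$ write $g^\lambda(x):=g(x^\lambda)$, and put
$$
w=w_\lambda:=(u^\lambda-u)^+\mathbf 1_\Sigma,\qquad K:=|x-y|^{-4},\qquad K^*:=|x-y^\lambda|^{-4}.
$$
On $\Sigma\times\Sigma$ we have $K^*\le K$ and, with $d:=u^\lambda-u$, also $2w(x)\le|d(x)-d(y)|+|d(x)-d(y^\lambda)|$. It follows that $w\in W$. By Lemma \ref{L:picone},
$$
D_\lambda:=\cL(u^\lambda,w)-\cL(u,w)=\int_\Sigma\big(U^\lambda(u^\lambda)^{p-1}-Uu^{p-1}\big)w\dd x .
$$

\begin{lemma}\label{L:upper}
For every $\lambda_1\in\R$ there are $r,C_1>0$ such that, for all $\lambda\le\lambda_1$,
$$
D_\lambda\le C_1\int_{\Omega_\lambda}w^2\dd x,\qquad\text{where }\Omega_\lambda:=\{x\in\Sigma:|x^\lambda|<r\}.
$$
\end{lemma}
\begin{proof}
Where $w>0$ we have $u(x)<u(x^\lambda)$. For \eqref{S} it suffices to observe that $t^{q-1}-t^{p-1}$ is locally Lipschitz and decreasing near $0$, and that $u$ vanishes at infinity.

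For \eqref{SP} we write the integrand as
$$
U^\lambda\big((u^\lambda)^{p-1}-u^{p-1}\big)w+(\phi^\lambda-\phi)u^{p-1}w .
$$
The first term equals $\vartheta\,U^\lambda(u^\lambda)^{p-2}w^2$ with $1\le\vartheta(x)\le p-1$. Let $G(x,y):=\frac1{2\pi}\ln\frac{|x-y^\lambda|}{|x-y|}\ge0$ be the Green function of $\Sigma$, and let $g:=(u^\lambda)^{p-1}w$. By Theorem \ref{T:equiv}, in $\Sigma$ we have
$$
\phi^\lambda-\phi=\int_\Sigma G(\cdot,y)(\rho^\lambda-\rho)(y)\dd y\le p\int_\Sigma G(\cdot,y)g(y)\dd y .
$$
Hardy's inequality in a half-plane gives, by duality, $\iint G(x,y)g(x)g(y)\le4\int\delta^2g^2$. Therefore
$$
D_\lambda\le\int_\Sigma\big(\vartheta\,U^\lambda+4p\,\delta^2\rho^\lambda\big)(u^\lambda)^{p-2}w^2\dd x .
$$
Since $\delta(x)\le|\lambda_1|+|x^\lambda|$, the decay of $\rho$ shows that $\delta^2\rho^\lambda\le C$. As $U\to-\infty$ at infinity, the bracket is bounded above, and it is negative when $|x^\lambda|$ is large.
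\end{proof}

\begin{lemma}\label{L:lower}
Let $\Gamma(x,y):=J(u^\lambda(x)-u^\lambda(y))-J(u(x)-u(y))$. For some $c_1=c_1(p)>0$,
$$
D_\lambda\ge c_1\int_\Sigma\frac{w^p}{\delta^2}\dd x+\int_\Sigma\int_\Sigma\Gamma\,(w(x)-w(y))\,(K-K^*)\dd x\dd y,
$$
and the last integrand is nonnegative.
\end{lemma}
\begin{proof}
The sign of $\Gamma$ is that of $d(x)-d(y)$, which proves the last assertion. Reflect the variable lying outside $\Sigma$, split $K=(K-K^*)+K^*$ on $\Sigma\times\Sigma$, and use the antisymmetry of $\Gamma$. We find that $D_\lambda$ equals the double integral in the statement plus $2\iint_{\Sigma\times\Sigma}\Gamma^*w(x)K^*$, where
$$
\Gamma^*:=J(u^\lambda(x)-u^\lambda(y))-J(u(x)-u^\lambda(y))+J(u^\lambda(x)-u(y))-J(u(x)-u(y)).
$$
All integrals converge by H\"older's inequality. By (P4), $\Gamma^*w(x)\ge2^{3-p}w(x)^p$. Finally, $\int_\Sigma K^*\dd y=c\,\delta(x)^{-2}$.
\end{proof}

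\begin{proof}[Proof of Theorem \ref{T:sym}]
For very negative $\lambda$ the set $\Omega_\lambda$ is empty, so the two lemmas give $w_\lambda=0$. Let $\lambda_0:=\sup\{\lambda:w_\mu=0\text{ for all }\mu\le\lambda\}$. It is finite because $u$ vanishes at infinity, and $w_{\lambda_0}=0$. By uniform continuity, $\|w_\lambda\|_\infty\to0$ as $\lambda\downarrow\lambda_0$.

Suppose that $u^{\lambda_0}\not\equiv u$. Then there are a closed disc $B$ and $\sigma>0$ such that $u-u^\lambda\ge\sigma$ and $\delta\ge\sigma$ on $B$, for all $\lambda>\lambda_0$ close to $\lambda_0$. Let $y\in B$ and $x\in\Omega_\lambda$ with $w(x)>0$. Then $w(y)=0$ and $\Gamma\ge2^{2-p}\sigma^{p-1}$. Moreover $K-K^*\ge c\,\delta(x)$, because $|x-y^\lambda|^2-|x-y|^2=4\delta(x)\delta(y)$. The two lemmas now give
$$
\int_{\Omega_\lambda}\big(c_1w^p\delta^{-2}+c_2\,\delta w-C_1w^2\big)\dd x\le0,
$$
with constants independent of $\lambda$.

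Consider a point where $w>0$. If $C_1w<c_2\delta$, the integrand is positive. Otherwise $w^p\delta^{-2}\ge(c_2/C_1)^2w^{p-2}$, and since $p-2<2$ the integrand is again positive once $\|w\|_\infty$ is small. Thus $w=0$ in $\Omega_\lambda$. Then $D_\lambda\le0$ and $w_\lambda=0$ for all $\lambda>\lambda_0$ close to $\lambda_0$, a contradiction.

Hence in every direction $u$ has a line of symmetry, away from which it is nonincreasing. All these lines pass through the center of the smallest disc containing $\{u=\max u\}$, and the theorem follows.
\end{proof}

\section{Convexity of the Gagliardo energy: proof of Theorem \ref{T:conv}}\label{S:conv}

\noindent We first recall the elementary properties of height functions, see \cite[Section 2]{DYY}. Let $\rho\ge0$ be radial and nonincreasing with $\int\rho=M$. The map $h\mapsto\int\min\{\rho,h\}$ is concave, with right derivative $|\{\rho>h\}|$. Its inverse $H$ is therefore convex, with $H(0)=0$ and right derivative
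$$
H'(m)=\frac1{V(m)},\qquad\text{where}\quad V(m):=|B(m)|,\quad B(m):=\{\rho>H(m)\}.
$$
By the layer cake formula,
\begin{equation}\label{layer}
\rho=\int_0^M\frac{\mathbf 1_{B(m)}}{V(m)}\dd m,\qquad\int_{\R^2}\rho^{1+\kappa}\dd x=(1+\kappa)\int_0^MH^\kappa\dd m\quad(\kappa>0).
\end{equation}
Conversely, let $H$ be convex on $[0,M)$, with $H(0)=0$ and $H'>0$ on $(0,M)$. If $B(m)$ is the centered disc of area $1/H'(m)$, then \eqref{layer} defines a density with height function $H$. These functions form the cone $\cH_M$. The function $cH$ corresponds to $c\rho(\sqrt c\,\cdot)$, so $E(cH)=cE(H)$.

For $0<h_1<h_2$ define
$$
A(h_1,h_2):=\big(h_2^{1/p}-h_1^{1/p}\big)^{p-2}(h_1h_2)^{\frac1p-1}.
$$
This function is homogeneous of degree $-1$.

\begin{lemma}\label{L:series}
For $H\in\cH_M$ one has $E(H)=\frac{2\pi^2(p-1)}p\sum_{k\ge1}E_k(H)$, where
$$
E_k(H):=\iint_{0<m_1<m_2<M}A(H(m_1),H(m_2))\,H'(m_1)^{1+k}H'(m_2)^{1-k}\dd m_1\dd m_2 .
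$$
In particular, $H'$ is strictly increasing if $E(H)<\infty$.
\end{lemma}
\begin{proof}
As in \cite{AL}, we decompose into level sets:
$$
[u]^p=2p(p-1)\iint_{0<a<b}(b-a)^{p-2}\int_{\{u>b\}}\int_{\{u\le a\}}\frac{\dd x\dd y}{|x-y|^4}\dd a\dd b .
$$
For $|x|<R$ one has $\int_{|y|>R}|x-y|^{-4}\dd y=\pi R^2(R^2-|x|^2)^{-2}$. Hence, for $r\le R$,
$$
\int_{B_r}\int_{\R^2\setminus B_R}\frac{\dd x\dd y}{|x-y|^4}=\pi^2\sum_{k\ge1}\Big(\frac{r^2}{R^2}\Big)^k .
$$
Now substitute $a=H(m_1)^{1/p}$ and $b=H(m_2)^{1/p}$, so that $r^2/R^2=H'(m_1)/H'(m_2)$. If $H'$ is constant on an interval, the series diverges.
\end{proof}

From now on $n:=p-2\in(0,1]$. Given $0<a<b$ and a Lipschitz function $\xi$ on $[a,b]$, let $\Psi(h):=h+\tau\xi(h)$. We write $\Psi_i:=\Psi(h_i)$ and $\Psi_i':=\Psi'(h_i)$, and define
\begin{equation}\label{Qk}
Q_k^{a,b}(\xi):=\frac{{\rm d}^2}{{\rm d}\tau^2}\Big|_{\tau=0}\iint_{a<h_1<h_2<b}A(\Psi_1,\Psi_2)\,(\Psi_1')^{1+k}(\Psi_2')^{1-k}\dd h_1\dd h_2 .
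\end{equation}
For small $\tau$ the difference $\Psi_2^{1/p}-\Psi_1^{1/p}$ is comparable to $h_2-h_1$, and its $\tau$-derivatives are $O(h_2-h_1)$. So we may differentiate under the integral sign.

The integrand in \eqref{Qk} is homogeneous of degree one in $\Psi$. Hence, at each point $(h_1,h_2)$, \emph{its second derivative at $\tau=0$ does not change if a multiple of $h$ is added to $\xi$}. We use this twice: first to treat $k=1$, and then to reduce every $k$ to $k=1$.

\begin{lemma}\label{L:one}
$Q_1^{a,b}(\xi)\ge0$.
\end{lemma}
\begin{proof}
We show that the integral with respect to $h_1$ has nonnegative second derivative for each fixed $h_2$. By the remark above we may assume $\xi(h_2)=0$, and by scaling we may assume $h_2=1$. With $\ell:=A(\cdot,1)$, the claim becomes
\begin{equation}\label{hardy}
\int_a^1\big(2\ell\,\xi'^2+4\ell'\xi\xi'+\ell''\xi^2\big)\dd h\ge0\qquad\text{if }\ 0<a<1\ \text{ and }\ \xi(1)=0 .
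\end{equation}
Set $h=r^p$, $\xi=r^{n+1}v(r)$ and $P(r):=(1-r)^n$, so that $\ell=Pr^{-n-1}$. The integral equals $\frac1p\int_{r_0}^1\mathfrak q\dd r$, where $r_0:=a^{1/p}$ and
$$
\mathfrak q:=2Pv'^2+4P'vv'+\Big(P''+(n+1)\frac{P'}r+(n+1)\frac P{r^2}\Big)v^2 .
$$
Define
$$
g(r):=\min\Big\{\frac n{1-r},\frac{2n}{1+r}\Big\},\qquad\psi:=-2P'-2gP=2P\Big(\frac n{1-r}-g\Big)\ge0 .
$$
Expanding the derivative, we find
\begin{equation}\label{square}
\mathfrak q+(\psi v^2)'=2P(v'-gv)^2+PZv^2,
\end{equation}
with
$$
Z:=-2g^2-2g'+\frac{2ng}{1-r}+\frac{n(1-n)}{(1-r)^2}-\frac{n(n+1)}{r(1-r)}+\frac{n+1}{r^2}.
$$

We check that $Z>0$. For $r<\frac13$ we have $g=\frac n{1-r}$ and
$$
Z=(n+1)\frac{(1-r)^2-nr}{r^2(1-r)^2}>0 .
$$
For $r>\frac13$ we have $g=\frac{2n}{1+r}$. Then $Z$ is a quadratic polynomial in $n$, with leading coefficient
$$
-\Big(\frac2{1+r}-\frac1{1-r}\Big)^2-\frac4{(1+r)^2}-\frac1{r(1-r)}<0 .
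$$
Its values at $n=0$ and $n=1$ are
$$
\frac1{r^2}\qquad\text{and}\qquad\frac{2(1-r)(1+2r)}{r^2(1+r)^2}.
$$
By concavity, $Z>0$ for all $n\in(0,1]$.

Since $v$ is Lipschitz and $v(1)=0$, all terms in \eqref{square} are integrable and $\psi v^2\to0$ as $r\to1$. Thus $\int_{r_0}^1\mathfrak q\dd r\ge\psi(r_0)v(r_0)^2\ge0$.
\end{proof}

\begin{lemma}\label{L:all}
$Q_k^{a,b}(\xi)\ge0$ for all $k\ge1$. For $k\ge2$ the inequality is strict unless $\xi(h)/h$ is constant on $[a,b]$.
\end{lemma}
\begin{proof}
We omit $a,b$ from the notation. After adding a multiple of $h$ we may assume $\xi=z+\xi_0$, with $z\in\R$ and $\xi_0(a)=\xi_0(b)=0$. Let $\partial:=\partial_{h_1}+\partial_{h_2}$ and $\Delta:=\xi_0'(h_1)-\xi_0'(h_2)$. Write the integrand in \eqref{Qk} as $\Pi\,{\rm e}^{k\Lambda}$, where
$$
\Pi:=A(\Psi_1,\Psi_2)\Psi_1'\Psi_2',\qquad\Lambda:=\ln(\Psi_1'/\Psi_2').
$$
Denoting by dots the derivatives at $\tau=0$, we have $\dot\Lambda=\Delta$ and
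$$
Q_k(\xi)=\iint\ddot\Pi+k\iint\big(2\dot\Pi\Delta+A\ddot\Lambda\big)+k^2\iint A\Delta^2 .
$$
By a change of variables, $\iint\Pi$ depends only on $\Psi(a)=a+\tau z$ and $\Psi(b)=b+\tau z$. It therefore equals $\iint A(h_1+\tau z,h_2+\tau z)$, and $\iint\ddot\Pi=z^2\iint\partial^2A$. Moreover $\dot\Pi-z\,\partial A$ and $\ddot\Lambda$ do not depend on $z$. Hence
$$
Q_k(z+\xi_0)=z^2\iint\partial^2A+2kz\iint\Delta\,\partial A+kT+k^2\iint A\Delta^2,
$$
where $T$ depends on $\xi_0$ but not on $z$ or $k$. Eliminating $T$, we obtain the identity
\begin{equation}\label{key}
Q_k(z+\xi_0)=k\,Q_1\Big(\frac zk+\xi_0\Big)+k(k-1)\iint A\Big[\Big(\Delta+\frac zk\,\partial\ln A\Big)^2+\frac{z^2}{k^2}\,\partial^2\ln A\Big].
\end{equation}

The function
$$
t\mapsto(h_2+t)^{1/p}-(h_1+t)^{1/p}=\frac1p\int_{h_1}^{h_2}(h+t)^{\frac1p-1}\dd h
$$
is an integral of log-convex functions, so it is log-convex. The function $t\mapsto((h_1+t)(h_2+t))^{\frac1p-1}$ has logarithm with positive second derivative. As $p>2$, it follows that $\partial^2\ln A>0$. Now \eqref{key} and Lemma \ref{L:one} give $Q_k\ge0$. If $k\ge2$ and $Q_k(\xi)=0$, then $z=0$ and $\Delta=0$ a.e., whence $\xi_0=0$.
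\end{proof}

\begin{proof}[Proof of Theorem \ref{T:conv}]
Let $H_0,H_1\in\cH_M$ and $H_t:=(1-t)H_0+tH_1$. Let $e_{k,\varepsilon}(t)$ be the integral defining $E_k(H_t)$, restricted to $\varepsilon<m_1<m_2<M-\varepsilon$. On this range $H_t$ and $H_t'$ are bounded above and away from zero, so $e_{k,\varepsilon}$ is smooth on $[0,1]$.

Fix $t$ and use $h=H_t(m)\in(a_0,b_0)$ as a new variable, where $a_0:=H_t(\varepsilon)$ and $b_0:=H_t(M-\varepsilon)$. Put
$$
\xi(h):=H_1(m)-H_0(m),\qquad\sigma(h):=H_t'(m).
$$
Then $\xi$ is Lipschitz, $\sigma$ is nondecreasing, and $H_{t+\tau}=\Psi\circ H_t$. Thus
$$
e_{k,\varepsilon}(t+\tau)=\iint_{a_0<h_1<h_2<b_0}\frac{\sigma(h_1)^k}{\sigma(h_2)^k}\,A(\Psi_1,\Psi_2)(\Psi_1')^{1+k}(\Psi_2')^{1-k}\dd h_1\dd h_2 .
$$
By monotonicity, for a.e.\ $h$ we have $\sigma(h)^k=\nu_-([a_0,h])$ and $\sigma(h)^{-k}=\nu_+([h,b_0])$, where
$$
\nu_-:=\sigma(a_0+)^k\delta_{a_0}+{\rm d}(\sigma^k),\qquad\nu_+:=\sigma(b_0-)^{-k}\delta_{b_0}-{\rm d}(\sigma^{-k})
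$$
are finite nonnegative measures. Fubini's theorem and Lemma \ref{L:all} give
\begin{equation}\label{mix}
e_{k,\varepsilon}''(t)=\iint_{a<b}Q_k^{a,b}(\xi)\dd\nu_-(a)\dd\nu_+(b)\ge0 .
\end{equation}
Letting $\varepsilon\downarrow0$ and summing over $k$, we conclude that $t\mapsto E(H_t)$ is convex.

Assume now that $E(H_0)$ and $E(H_1)$ are finite, and that $H_1/H_0$ takes different values at two points $m'<m''$ of $(0,M)$. For every $t$, the quotient $\xi/h$ then takes different values at $H_t(m')$ and $H_t(m'')$. In \eqref{mix} with $k=2$ keep only the pairs with
$$
H_t(\tfrac{m'}2)<a<H_t(m'),\qquad H_t(m'')<b<H_t(\tfrac{m''+M}2).
$$
For these $Q_2^{a,b}(\xi)>0$. They form a set of positive measure, since $\sigma$ is strictly increasing by Lemma \ref{L:series}, and their contribution does not depend on small $\varepsilon$. So $\liminf_{\varepsilon\to0}e_{2,\varepsilon}''(t)>0$ for all $t$. By Fatou's lemma,
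$$
E_2(H_0)+E_2(H_1)-2E_2(H_{1/2})=\lim_{\varepsilon\to0}\int_0^1\min\{t,1-t\}\,e_{2,\varepsilon}''(t)\dd t>0 .
$$
Since all the other $E_k$ are convex, the strict inequality follows.
\end{proof}

\begin{remark}\label{R:limit}
The condition $p\le3$ is needed only in Lemma \ref{L:one}, and it is optimal for \eqref{hardy}. Indeed, for $v$ supported in a compact set close to $r=1$, the leading part of $\int\mathfrak q$ is $\int(2Pv'^2-P''v^2)$. By the sharpness of Hardy's inequality this takes negative values when $n>1$, because then $\frac12(n-1)^2<n(n-1)$. This does not disprove any of our theorems for $p>3$. The condition $q\le2p$ comes from the concavity of $H\mapsto\int H^{q/p-1}$, which is used below.
\end{remark}

\section{Existence and uniqueness: proof of Theorems \ref{T:SP} and \ref{T:S}}\label{S:uniq}

\noindent In this section $s\in[\frac23,1)$. By Theorem \ref{T:sym} we may assume that solutions are radial and nonincreasing about the origin. In both problems the potential $U$ in \eqref{lin} is then continuous, radial and nonincreasing. Let $\omega(t)$ be the mean of $U$ over the centered disc of area $1/t$. Then $\omega\in C^1(0,\infty)$, and $t\omega'(t)\ge0$ is the difference between this mean and the value of $U$ on the boundary of the disc.

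The function $t\omega'(t)$ is bounded. For \eqref{S} this is clear, because $U$ is bounded. For \eqref{SP}, view $U$ as a function of the area $V=\pi|x|^2$, and let $\mu(V)$ be the mass of $\rho$ in the centered disc of area $V$. The Poisson equation reads $-4\pi V\,U'(V)=\mu(V)$, whence
\begin{equation}\label{newton}
t\omega'(t)=-\frac1V\int_0^VyU'(y)\dd y=\frac1{4\pi V}\int_0^V\mu(y)\dd y\le\frac M{4\pi},\qquad V=\frac1t .
\end{equation}

The next proposition says that a solution provides a supporting functional for $E$. Picone's inequality allows us to prove it without differentiating $E$.

\begin{proposition}\label{P:support}
Let $u$ be a radial positive solution of \eqref{SP} or \eqref{S}, with height function $H\in\cH_M$, and let $\Theta:=H'\,\omega'(H')$. Then
\begin{equation}\label{support}
E(\tilde H)\ge\int_0^M\Theta\,\frac{\tilde H'}{H'}\dd m\qquad\text{for all }\tilde H\in\cH_M,
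\end{equation}
with equality for $\tilde H=H$.
\end{proposition}
\begin{proof}
By \eqref{layer} and Lemma \ref{L:picone}, $E(Y)\ge\int_0^M\omega(Y')\dd m$ for every $Y\in\cH_M$, with equality for $Y=H$. By Theorem \ref{T:conv}, for $\tau>0$,
$$
E(\tilde H)\ge\frac{E(H+\tau\tilde H)-E(H)}\tau\ge\int_0^M\frac{\omega(H'+\tau\tilde H')-\omega(H')}\tau\dd m .
$$
The integrand is nonnegative, and Fatou's lemma gives \eqref{support}. Choosing $Y=(1-\tau)H$ instead, we get
$$
E(H)\le\int_0^M\frac{\omega(H')-\omega((1-\tau)H')}\tau\dd m .
$$
Since $t\omega'(t)$ is bounded, the right-hand side tends to $\int\Theta$ as $\tau\to0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:SP}]
\emph{Step 1: existence.} We minimize $\cF$ on $X_M$. Symmetrization does not increase $\cF$, by (P2) and by Riesz's rearrangement inequality for the kernels $(T-\ln|x|)^+$ with $T\to+\infty$. So there is a minimizing sequence $(u_j)$ of nonnegative radial functions.

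For radial functions, Newton's theorem allows us to replace $\ln|x-y|$ by $\ln\max\{|x|,|y|\}$, which is at least $(\ln|x|)^+-(\ln|y|)^-$. By \eqref{GN} with $q=2p$ we have $\|u_j^p\|_2\le C[u_j]^{p/2}$. Hence
$$
\cF(u_j)\ge[u_j]^p-C[u_j]^{p/2}+\frac M{4\pi}\int(\ln|x|)^+u_j^p\dd x .
$$
Thus $(u_j)$ is bounded in $W$ and $(u_j^p)$ is tight. By (P1) a subsequence converges to some $u$ weakly in $W$, almost everywhere, and strongly in $L^p\cap L^{2p}$. The negative part of the logarithmic term passes to the limit, and the remaining terms are lower semicontinuous. So $u\in X_M$ is a minimizer.

By (P2) every minimizer has constant sign. A nonnegative one satisfies $(-\Delta)^s_pu=(I_2*u^p+\lambda)u^{p-1}$ for some $\lambda\in\R$. Hence it solves \eqref{SP} with $\phi=I_2*u^p+\lambda+1$.

\smallskip
\emph{Step 2: the function $\Theta$.} Let $u$ be a radial positive solution of mass $M$. By \eqref{layer}, $\mu(y)=\int_0^M\min\{1,y/V(m')\}\dd m'$. Inserting this in \eqref{newton}, we find
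$$
\Theta(m)=\frac1{4\pi}\int_0^M\beta\Big(\frac{V(m)}{V(m')}\Big)\dd m',\qquad\beta(z):=\begin{cases}\frac z2&\text{if }z\le1,\\[2pt] 1-\frac1{2z}&\text{if }z\ge1.\end{cases}
$$
The function $\beta$ is increasing, takes values in $(0,1)$, and satisfies $\beta(z)+\beta(1/z)=1$. In particular $[u]^p=\int_0^M\Theta=\frac{M^2}{8\pi}$.

\smallskip
\emph{Step 3: uniqueness for given mass.} Let $u_0,u_1$ be two such solutions, and set
$$
t:=\frac{V_0(m)}{V_1(m)},\qquad t':=\frac{V_0(m')}{V_1(m')},\qquad\beta_i:=\beta\Big(\frac{V_i(m)}{V_i(m')}\Big).
$$
Apply \eqref{support} to $u_0$ with $\tilde H=H_1$, and to $u_1$ with $\tilde H=H_0$. Adding the two inequalities and symmetrizing in $(m,m')$, we obtain
\begin{equation}\label{sum}
\int_0^M\int_0^M\Big(\beta_0t+(1-\beta_0)t'+\frac{\beta_1}t+\frac{1-\beta_1}{t'}\Big)\dd m\dd m'\le2M^2 .
\end{equation}
The arguments of $\beta_0$ and $\beta_1$ have ratio $t/t'$, so $(t/t')^{\beta_0-\beta_1}\ge1$. By the inequality of arithmetic and geometric means, the integrand in \eqref{sum} is at least
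$$
t^{\beta_0}(t')^{1-\beta_0}+t^{-\beta_1}(t')^{\beta_1-1}\ge2\,(t/t')^{\frac{\beta_0-\beta_1}2}\ge2 .
$$
Equality must therefore hold almost everywhere. This forces $t=t'$, and then $t+1/t=2$. Hence $V_0=V_1$ and $u_0=u_1$. The first equation of \eqref{SP} then determines $\phi$.

\smallskip
\emph{Step 4: conclusion.} By Steps 1 and 3, the positive solutions of \eqref{SP} form a single orbit under translations and the dilations \eqref{dil}, and they are exactly the nonnegative minimizers of $\cF$ on the sets $X_M$. By Theorem \ref{T:equiv}, exactly one element of this orbit, up to translations, solves \eqref{Ch}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:S}]
Let $\kappa:=\frac qp-1\in(0,1]$. The quotient $\mathcal Q(v):=[v]^{q-p}\|v\|_p^p/\|v\|_q^q$ is invariant under $v\mapsto cv(R\,\cdot)$. By \eqref{layer}, if $v$ has height function $H\in\cH_M$, then
$$
\mathcal Q(v)=\frac M{1+\kappa}\cdot\frac{E(H)^\kappa}{\int_0^MH^\kappa\dd m}.
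$$

\emph{Step 1: minimizers exist and yield solutions.} By (P2) there is a minimizing sequence of radial functions with $[v_j]=\|v_j\|_p=1$. By (P1) a subsequence converges weakly in $W$ and strongly in $L^q$, and the limit is a minimizer. Every minimizer $v$ has constant sign. By its Euler-Lagrange equation, $cv(R\,\cdot)$ is a positive solution of \eqref{S} for suitable $c$ and $R$.

\smallskip
\emph{Step 2: every positive solution is a minimizer.} Let $u$ be a radial positive solution. Here $U=\rho^\kappa-1$, and $\rho=H(m)$ on $\partial B(m)$ by continuity. Hence
$$
\frac{\Theta(m)}{H'(m)}=\int_{B(m)}\big(\rho^\kappa-H(m)^\kappa\big)\dd x=\kappa\int_m^MH^{\kappa-1}\dd m' .
$$
By Tonelli's theorem, Proposition \ref{P:support} becomes
$$
E(\tilde H)\ge\kappa\int_0^MH^{\kappa-1}\tilde H\dd m,\qquad E(H)=\kappa\int_0^MH^\kappa\dd m .
$$
H\"older's inequality now yields
$$
\int_0^M\tilde H^\kappa\le\Big(\int_0^MH^{\kappa-1}\tilde H\Big)^\kappa\Big(\int_0^MH^\kappa\Big)^{1-\kappa}\le\Big(\frac{E(\tilde H)}{E(H)}\Big)^\kappa\int_0^MH^\kappa .
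$$
So $u$ minimizes $\mathcal Q$ among nonnegative radial nonincreasing functions of mass $M$. By scaling and (P2), it minimizes $\mathcal Q$ on $W\setminus\{0\}$.

\smallskip
\emph{Step 3: uniqueness.} Let $u_0,u_1$ be radial positive solutions. Rescale them to minimizers whose height functions satisfy $H_0,H_1\in\cH_1$ and $\int H_0^\kappa=\int H_1^\kappa=1$. Then $E(H_0)=E(H_1)$. By concavity, $H:=\frac12(H_0+H_1)$ satisfies $\int H^\kappa\ge1$, so $E(H)\ge E(H_0)$ by minimality. The strict inequality in Theorem \ref{T:conv} forces $H_1/H_0$ to be constant, and the normalization gives $H_1=H_0$.

Thus $u_1=c\,u_0(R\,\cdot)$ for some $c,R>0$. Comparing the two equations, we get
$$
R^2\big(u_0^{q-p}-1\big)=c^{q-p}u_0^{q-p}-1\qquad\text{in }\R^2 .
$$
Letting $|x|\to\infty$ gives $R=1$, and then $c=1$. This proves uniqueness for \eqref{S}. The classification of the optimizers follows from Steps 1 and 2.
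\end{proof}

\end{document}
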